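\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bsconst}{K_{\mathrm{BS}}}
\newcommand{\wt}{\operatorname{wt}}

\title{Improved upper and lower bounds in the star-shaped Kakeya problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The star-shaped Kakeya problem asks how small the area of a star-shaped planar set can be if a unit segment can be turned around inside it. The infimum is known to lie between $\pi/98\approx 0.032$ and $(5-2\sqrt2)\pi/24\approx 0.284$. The upper bound dates from 1965 and has been conjectured to be the exact answer. We disprove the conjecture by constructing a set of area less than $0.261<\pi/12$. We also raise the lower bound to $\pi/20\approx0.157$. Both results come from a relaxation in which each stretch of the motion is replaced by just two positions of the segment.
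\end{abstract}

\section{Introduction}

The \textbf{star-shaped Kakeya problem} is an unsolved version of the needle problem that Kakeya posed in 1917. It is the following question \cite{cunningham}:

\begin{quote}
\textit{How small can the area of a star-shaped planar set be, if a segment of unit length can be turned around inside it?}
\end{quote}

We call a segment of unit length a \textbf{needle}. A planar set is a \textbf{Kakeya set} if a needle can be moved continuously within it so as to return to its initial position with its ends exchanged. A set is \textbf{star-shaped} if it contains the segment joining a fixed point to each of its points. Writing $|S|$ for Lebesgue outer measure, we define the \textbf{star-shaped Kakeya constant}
$$ K=\inf\Big\{\,|S| \,:\, S \textrm{ is a star-shaped Kakeya set}\Big\}. $$

The neighboring problems were solved long ago. P\'al \cite{pal} showed that the least area of a convex Kakeya set is $1/\sqrt3$. Besicovitch \cite{besicovitch} showed that general Kakeya sets can have arbitrarily small area, and Cunningham \cite{cunningham} proved the same for simply connected ones.

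For star-shaped sets, the best construction has been that of Cunningham and Schoenberg \cite{cunningham-schoenberg} from 1965, which is also associated with Bloom. Their sets are stars with a large odd number of equal cusps, and the areas tend to the \textbf{Bloom--Schoenberg number}
$$ \bsconst=\frac{5-2\sqrt2}{24}\,\pi=0.284258\ldots. $$
Schoenberg conjectured that $K=\bsconst$. (We recall this attribution from Finch's survey \cite[Sec.~8.17]{finch}.) As for lower bounds, Cunningham \cite{cunningham} proved in 1971 that $K\ge\pi/108$, and Li \cite{li} recently improved this to $\pi/98$. The state of the problem, as recorded in \cite{li}, is thus
$$ \pi/98\le K\le \bsconst. $$

Our main result decides whether the Bloom--Schoenberg number is the true value.

\begin{thm}[The Bloom--Schoenberg number is not optimal]\label{thm:upper}
There is a compact star-shaped Kakeya set of area less than $0.261$. In particular,
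$$ K<\pi/12<\bsconst. $$
\end{thm}

Our second result multiplies the lower bound by almost five.

\begin{thm}[New area lower bound]\label{thm:lower}
Every star-shaped Kakeya set $S$ satisfies $|S|\ge\pi/20$.
\end{thm}

Li's bound holds for a larger class of sets, in which no motion is required. We improve it in that generality too.

\begin{thm}[New area lower bound without motion]\label{thm:static}
Every star-shaped set $S$ that contains a needle in each direction satisfies $|S|\ge\pi/32$.
\end{thm}

One step in our lower bound parallels the method by which Kallus and Romik \cite{kallus-romik} bounded the area in the moving sofa problem, a problem for which Baek \cite{baek} has since given a full solution. They discard all but finitely many positions of a continuous motion, retain a connectedness condition, and solve the resulting finite-dimensional problem. Their positions are taken at prescribed angles. For a needle that choice gives no information, since finitely many needles through a point form a star-shaped set of area zero. We instead record the needle at the moments when a prescribed length of it has slid past the center of the set. Two consecutive positions of this kind are tied together by connectedness, and they lead to an optimization problem in a few real variables that can be solved by hand.

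This relaxation gives linear inequalities between the circular cross-sections of the set, from which Theorem~\ref{thm:lower} follows. It also suggests the construction. In its extremal configuration the two needles end in different tips that share a common base, so we use forked cusps to prove Theorem~\ref{thm:upper}. None of the proofs needs a computer.

Section~\ref{sec:theory} sets up the relaxations. Section~\ref{sec:scheme} gives a general scheme for building star-shaped Kakeya sets, defines the forked shape, and verifies that a needle can move through it. Section~\ref{sec:numerical} contains the numerical estimates and the proofs of Theorems~\ref{thm:upper}--\ref{thm:static}, and Section~\ref{sec:concluding} lists what remains open.

\paragraph{Sources of ideas.} Besides \cite{kallus-romik}, we draw on the following earlier work. Covering arguments for the triangles spanned by the center and a needle go back to Cunningham \cite{cunningham}, and Li \cite{li} applied them to circular cross-sections. The passage to a large odd number of cusps is taken from \cite{cunningham-schoenberg}. Saving area by letting two families of needles cross is the principle of the Besicovitch--Perron construction \cite{besicovitch, perron}.

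\section{A family of geometric relaxations}\label{sec:theory}

All star-shaped sets will be centered at the origin. Write $\e(\varphi)=(\cos\varphi,\sin\varphi)$. For real $\theta,h,a$, define the needle
$$ N(\theta,h,a)=\big\{s\,\e(\theta)+h\,\e(\theta+\pi/2)\,:\,a-1\le s\le a\big\}. $$
Its \textbf{head} is the point with $s=a$, and its \textbf{tail} is the point with $s=a-1$. The same segment with its ends exchanged is $N(\theta+\pi,-h,1-a)$. A star-shaped set $S$ that contains this needle contains a triangle with base $1$ and height $|h|$, so
\begin{equation}\label{eq:height}
|h|\le 2|S|.
\end{equation}

In proving lower bounds we may assume that $S$ is open. Indeed, if $U\supset S$ is open, then the points whose segment to the origin lies in $U$ form an open star-shaped set between $S$ and $U$.

For a $2\pi$-periodic set $Y\subset\R$, let $\delta(Y)$ be the outer measure of $Y\cap[0,2\pi)$ divided by $2\pi$. For an open star-shaped set $S$ and $r>0$, put
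$$ A_r=\{\varphi\in\R\,:\,r\,\e(\varphi)\in S\},\qquad m(r)=\delta(A_r). $$
The sets $A_r$ are open and shrink as $r$ grows. Thus $m$ is nonincreasing, and
\begin{equation}\label{eq:area}
|S|=2\pi\int_0^\infty r\,m(r)\,dr.
\end{equation}

The next lemma solves the finite-dimensional problem to which the motion will be reduced. We write $[x,x']$ for the closed interval between $x$ and $x'$, whichever is larger.

\begin{lem}\label{lem:cover}
Let $U'\subset U$ be open $2\pi$-periodic subsets of $\R$, let $Y\subset\R$ be $2\pi$-periodic, and let $k,k'>0$.

\noindent (i) If for each $y\in Y$ there is an $x$ with $[x,x+k(x-y)]\subset U$, then
$$ \delta(Y)\le(1+2/k)\,\delta(U). $$

\noindent (ii) If $x$ can be chosen so that also $[x,x+k'(x-y)]\subset U'$, and if $k\ge\max(2k',k'+\frac12)$, then
$$ \delta(Y)\le\delta(U)+\delta(U')/k'. $$
\end{lem}

\begin{proof}
We may assume $U\ne\R$, so that the components of $U$ are bounded intervals. Let $I$ be a component, let $L$ be its length, and let $L'$ be the measure of $U'\cap I$. Let $Y_I$ be the set of $y\in Y$ for which some $x\in I$ satisfies the hypothesis. It suffices to show that $Y_I$ has diameter at most $(1+2/k)L$ in case (i), and at most $L+L'/k'$ in case (ii). Summing over the components modulo $2\pi$ then proves the lemma.

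Take $y_1<y_2$ in $Y_I$, with corresponding points $x_1,x_2\in I$. Put
$$ d_1=(x_1-y_1)_+,\quad d_2=(y_2-x_2)_+,\quad \sigma=d_1+d_2,\quad g=x_2-x_1. $$
Then $y_2-y_1\le\sigma+g$. The four points $x_1$, $x_2$, $x_1+kd_1$, $x_2-kd_2$ all lie in $I$, so
\begin{equation}\label{eq:fourpoints}
L\ge g,\qquad L\ge kd_1,\qquad L\ge kd_2,\qquad L\ge k\sigma-g.
\end{equation}
The first three inequalities prove (i).

For (ii), note that the intervals $[x_1,x_1+k'd_1]$ and $[x_2-k'd_2,x_2]$ lie in $U'\cap I$. If they are disjoint, then $L'\ge k'\sigma$, and so $\sigma+g\le L'/k'+L$. If they meet, then $0\le g\le k'\sigma$ and $L'\ge\max(g,k'\sigma/2)$. By the last inequality in \eqref{eq:fourpoints},
$$ L+L'/k'-(\sigma+g)\ \ge\ (k-1)\sigma-2g+\max(g/k',\sigma/2). $$
As a function of $g$, the right side decreases on $[0,k'\sigma/2]$ and is affine on $[k'\sigma/2,k'\sigma]$. Its values at $k'\sigma/2$ and $k'\sigma$ are $(k-k'-\frac12)\sigma$ and $(k-2k')\sigma$, and both are nonnegative.
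\end{proof}

Fix $b\in(0,1)$ and put $a=1-b$. We call a pair $(r,k)$ of positive numbers \textbf{admissible} for $b$ if
$$ k\le \frac{b(a-r)}{r} $$
and, in addition, either $k\le\frac25$, or $k\le\frac53$ and $ab\ge0.23$. In particular $r<a$.

\begin{prop}\label{prop:relax}
Let $S$ be an open star-shaped Kakeya set with $|S|<\pi/20$, and let $b\in(0,1)$.

\noindent (i) If $(r,k)$ is admissible for $b$, then
\begin{equation}\label{eq:relax1}
m(b)+(1+2/k)\,m(r)\ge1.
\end{equation}

\noindent (ii) If $(r,k)$ and $(r',k')$ are admissible for $b$, with $r\le r'$ and $k\ge\max(2k',k'+\frac12)$, then
\begin{equation}\label{eq:relax2}
m(b)+m(r)+m(r')/k'\ge1.
\end{equation}
\end{prop}

\begin{proof}
Let $Y=\{y: y+\pi\notin A_b\}$, so that $\delta(Y)=1-m(b)$. By Lemma~\ref{lem:cover}, it is enough to find for each $y\in Y$ an $x$ such that
\begin{equation}\label{eq:flag}
[x,x+k(x-y)]\subset A_r\quad\textrm{for all admissible }(r,k).
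\end{equation}

\emph{One position.} Suppose that $N(\theta,h,a)\subset S$, where $a=1-b$. Its head and tail have polar angles $x_0$ and $y_0+\pi$, where
$$ x_0=\theta+\arctan(h/a),\qquad y_0=\theta-\arctan(h/b). $$
We claim that $(x_0,y_0)$ satisfies \eqref{eq:flag}. This is clear if $h=0$. By reflection we may assume $h>0$, and then $h<\pi/10$ by \eqref{eq:height}.

Put $d=x_0-y_0$. Since $\max(a,b)\ge\frac12$, we have $d<\pi/2+2h<7\pi/10$. If $ab\ge0.23$, then $h^2<ab$, so $d<\pi/2$ and
$$ \tan d=\frac{h}{ab-h^2}<2.4<\tan\frac{3\pi}{8}. $$
In both cases of the definition of admissibility we get $(1+k)d\le\pi$, that is, $x_0+kd\le y_0+\pi$. So for $\varphi\in[x_0,x_0+kd]$ the ray in direction $\varphi$ meets the needle. It does so at distance $h/\sin(\varphi-\theta)\ge h/(\varphi-\theta)$ from the origin. Since $d\le h/a+h/b=h/(ab)$,
$$ \varphi-\theta\le\frac ha+\frac{kh}{ab}\le\frac ha+\frac{h(a-r)}{ar}=\frac hr. $$
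The distance is therefore at least $r$, which proves the claim.

\emph{Two positions.} Repeating the reversal of the needle, forward and backward in time, we get a continuous motion $N(\theta(\tau),h(\tau),a(\tau))\subset S$ for $\tau\in\R$. Here $h(\tau)$ and $a(\tau)$ are periodic and, after reversing time if necessary, $\theta(\tau)\to\pm\infty$ as $\tau\to\pm\infty$. Whenever $a(\tau)\ge a$, the polar angle of the head satisfies
$$ x(\tau):=\theta(\tau)+\arctan\frac{h(\tau)}{a(\tau)}\in A_a. $$

Fix $y\in Y$. If $y\in A_a$, then \eqref{eq:flag} holds with $x=y$, so assume $y\notin A_a$. The closed periodic set $T=\{\tau:a(\tau)\le a\}$ is then nonempty, since otherwise $x(\tau)$ would take every real value. For $\tau\in T$ put
$$ y(\tau)=\theta(\tau)-\arctan\frac{h(\tau)}{1-a(\tau)}. $$
The tail has polar angle $y(\tau)+\pi$ and is at distance at least $b$ from the origin. Hence $y(\tau)\ne y$.

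Let $\tau_1$ be the largest $\tau\in T$ with $y(\tau)\le y$, and let $\tau_2=\inf\{\tau\in T:\tau>\tau_1\}$. Then $y(\tau_1)<y<y(\tau_2)$, so $\tau_1<\tau_2$. We have $a(\tau)>a$ between these two times, and hence $a(\tau_1)=a(\tau_2)=a$. By continuity, $[x(\tau_1),x(\tau_2)]\subset A_a$, so this interval does not contain $y$. The three intervals
$$ [y(\tau_1),x(\tau_1)],\qquad[x(\tau_1),x(\tau_2)],\qquad[x(\tau_2),y(\tau_2)] $$
cover $[y(\tau_1),y(\tau_2)]$, so $y$ lies between $x(\tau_i)$ and $y(\tau_i)$ for some $i$. The claim about one position now gives \eqref{eq:flag} with $x=x(\tau_i)$.
\end{proof}

\paragraph{Example.} Take $b=r=k=\frac13$. Then \eqref{eq:relax1} says that $m(\frac13)\ge\frac18$, so $|S|\ge\pi/72$. A single circle is thus enough to improve on $K\ge\pi/98$.

\bigskip
The diameter bound in Lemma~\ref{lem:cover}(i) is nearly attained when $x_1$ and $x_2$ are near opposite ends of $I$ and both $kd_1$ and $kd_2$ are near $L$. The two needles then cross, and their heads lie in two prongs above the ends of the arc $I$. We now build a Kakeya set around this configuration.

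\section{A construction scheme for star-shaped Kakeya sets}\label{sec:scheme}

Our sets repeat a fixed pattern a large odd number $M$ of times around the origin. We measure angles in units of $\pi/M$. The pattern then has period $2$, and passing to the opposite ray shifts it by $1$.

A \textbf{profile} is a closed set $F\subset[0,1]\times\R$ of points $(r,\varphi)$ with the following properties:
\begin{itemize}
\item $F$ is invariant under $\varphi\mapsto-\varphi$ and $\varphi\mapsto\varphi+2$;
\item $F$ contains $[0,\frac18]\times\R$;
\item if $(r,\varphi)\in F$ and $0\le r'\le r$, then $(r',\varphi)\in F$.
\end{itemize}
Its \textbf{weight} is $\wt(F)=\iint_{F\cap[0,1]^2}r\,dr\,d\varphi$. A triple $(\theta,h,a)$ with $0\le a\le1$ \textbf{fits} in $F$ if
\begin{align}
(r,\ \theta+h/r)&\in F\qquad(0<r\le a),\label{eq:fit-head}\\
(t,\ 1+\theta-h/t)&\in F\qquad(0<t\le1-a).\label{eq:fit-tail}
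\end{align}
We call $F$ \textbf{passable} if some continuous path of fitting triples leads from a triple of the form $(-\frac12,h_0,\frac12)$ to one of the form $(0,0,a_1)$.

\begin{prop}\label{prop:transfer}
If $F$ is a passable profile and $C>2\pi\wt(F)$, then there is a compact star-shaped Kakeya set of area less than $C$.
\end{prop}

\begin{proof}
By the symmetries of $F$, the maps
$$ \Phi(\theta,h,a)=(-\theta,-h,a),\qquad\Psi(\theta,h,a)=(\theta+1,-h,1-a) $$
take fitting triples to fitting triples. Follow the given path, and then follow its image under $\Phi$ backward. This gives a path $\Gamma$ from $(-\frac12,h_0,\frac12)$ to $(\frac12,-h_0,\frac12)=\Psi(-\frac12,h_0,\frac12)$. For odd $M$, the paths $\Gamma,\Psi\Gamma,\ldots,\Psi^{M-1}\Gamma$ join into a path that ends at $(M-\frac12,-h_0,\frac12)$. Along it $|h|$ is bounded by a constant $B$ independent of $M$. With $\varepsilon=\pi/M$, the needles $N(\varepsilon\theta,\varepsilon h,a)$ form a continuous motion that ends in the initial position with the ends exchanged.

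The function $\rho(\varphi)=\max\{r:(r,\varphi)\in F\}$ is upper semicontinuous. For $\eta>0$ put
$$ \rho_\eta(\varphi)=\eta+\max_{|\varphi'-\varphi|\le\eta}\rho(\varphi'),\qquad
S=\{r\,\e(\varepsilon\varphi)\,:\,\varphi\in\R,\ 0\le r\le\rho_\eta(\varphi)\}. $$
The set $S$ is compact and star-shaped, and its area $\pi\int_0^1\rho_\eta^2$ does not depend on $M$. As $\eta\downarrow0$ we have $\rho_\eta\downarrow\rho$, so the area tends to $\pi\int_0^1\rho^2=2\pi\wt(F)$. Fix $\eta$ with $|S|<C$.

It remains to check that the motion stays in $S$ when $M$ is large. Take $M$ so that $\varepsilon B\le\eta$ and $\varepsilon^2(8B)^3\le\eta$. The point of $N(\varepsilon\theta,\varepsilon h,a)$ with parameter $s$ is within distance $|s|+\eta$ of the origin. It therefore lies in $S$ if $|s|\le\frac18$. If $|s|>\frac18$, its polar angle divided by $\varepsilon$ is $\theta+\varepsilon^{-1}\arctan(\varepsilon h/s)$, plus $M$ when $s<0$. Since $|\arctan u-u|\le|u|^3$, this is within $\eta$ of $\theta+h/s$, or of $M+\theta+h/s$, respectively. As $M$ is odd, \eqref{eq:fit-head} and \eqref{eq:fit-tail} show that the point lies in $S$.
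\end{proof}

From now on we describe a triple by the number $a$ and the affine function $z(r)=\theta r+h$, and we write $b=1-a$. The points in \eqref{eq:fit-head} and \eqref{eq:fit-tail} become
$$ \big(r,\ z(r)/r\big)\qquad\textrm{and}\qquad\big(t,\ 1-z(-t)/t\big). $$

\paragraph{Example.} Let $R=(2+\sqrt2)/4$. Let $F$ consist of the strip $r\le1-R$ and the cusps $r|\varphi-2j|\le(R-r)^2/(4R)$, where $r\le R$ and $j\in\Z$. One checks that $F$ is passable by taking $z(r)=p(R-r)-Rp^2$ and $a=R-(2R-1)p$, with $p$ going from $\frac12$ to $0$. Its weight is
$$ \frac{(1-R)^2}{2}+\frac{(2R-1)^3}{12R}=\frac{5-2\sqrt2}{48}, $$
so we recover the classical bound $K\le\bsconst$.

\bigskip
To define the new profile, put
\begin{gather*}
\ell(r)=\tfrac1{10}\big(r+\tfrac18\big),\qquad P(r)=\tfrac15(1-r)^2,\qquad Q(r)=\tfrac{13}{40}\big(\tfrac78-r\big)^2,\\
w(r)=\max\big(\ell(r),\,P(r)-\ell(r)\big),\qquad
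c(r)=\Big(\min\big(\ell(r)-Q(r),\,\tfrac{4}{35}r\big)\Big)_+,\\
v(r)=\tfrac1{16}\big(\tfrac{23}{40}-r\big)^2.
\end{gather*}
Let $F_*$ be the union of the strip $[0,\frac18]\times\R$ with the \textbf{forks}
$$ c(r)\le r|\varphi-2j|\le w(r),\qquad \tfrac18\le r\le\tfrac78,\quad j\in\Z, $$
and the \textbf{spikes}
$$ r|\varphi-2j-1|\le v(r),\qquad \tfrac18\le r\le\tfrac{23}{40},\quad j\in\Z. $$
See Figure~\ref{fig:profile}. In the planar set each spike lies opposite a fork. The tail of the needle backs into the spike while the head passes from one prong to the other.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[xscale=3.6,yscale=4.6]
\fill[gray!60] (-1.15,0) rectangle (1.15,0.125);
\foreach \g in {-1,1}{
\begin{scope}[xscale=\g]
\fill[gray!60] (0,0.125)
 -- plot[domain=0.125:0.3274] ({((1-\x)*(1-\x)/5-(\x+0.125)/10)/\x},\x)
 -- plot[domain=0.3274:0.875] ({(\x+0.125)/(10*\x)},\x)
 -- plot[domain=0.875:0.4532] ({((\x+0.125)/10-0.325*(0.875-\x)*(0.875-\x))/\x},\x)
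 -- cycle;
\fill[gray!60] plot[domain=0.125:0.575] ({1-(0.575-\x)*(0.575-\x)/(16*\x)},\x)
 -- plot[domain=0.575:0.125] ({1+(0.575-\x)*(0.575-\x)/(16*\x)},\x) -- cycle;
\end{scope}}
\draw[->] (-1.25,0) -- (1.25,0) node[right] {$\varphi$};
\draw[->] (-1.25,0) -- (-1.25,0.95) node[left] {$r$};
\foreach \g in {-1,0,1} \node[below] at (\g,0) {$\g$};
\end{tikzpicture}
\caption{Part of the profile $F_*$: one fork and the two neighboring spikes.}
\label{fig:profile}
\end{center}
\end{figure}

\begin{prop}\label{prop:passable}
The set $F_*$ is a passable profile.
\end{prop}

\begin{proof}
The functions $w(r)/r$ and $v(r)/r$ are nonincreasing on their ranges. The function $(\ell(r)-Q(r))/r$ is concave, because $\ell(0)<Q(0)$, and it equals $\frac4{35}$ at $r=\frac78$. Its minimum with $\frac4{35}$ is thus concave and largest at the right endpoint. So $c(r)/r$ is nondecreasing, and $F_*$ is a profile.

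To show that a triple fits, it suffices to check that
\begin{equation}\label{eq:head}
c(r)\le|z(r)|\le w(r)\qquad(\tfrac18\le r\le a),
\end{equation}
and that one of the following holds for $\frac18\le t\le b$:
\begin{align}
c(t)\le|z(-t)-t|&\le w(t),\label{eq:tail-fork}\\
|z(-t)|&\le v(t).\label{eq:tail-spike}
\end{align}
We will use the following direct consequence of the definitions:
\begin{equation}\label{eq:criterion}
0\le\zeta+\ell(r)\le\min\big(P(r),Q(r)\big)\quad\Longrightarrow\quad c(r)\le|\zeta|\le w(r).
\end{equation}

\medskip
\noindent\emph{First stage: the head enters a prong.} Let $a$ increase from $\frac12$ to $\frac78$, and put
$$ z(r)=-\ell(r)+(a-r)u,\qquad u=\min\Big(\tfrac45(1-a),\ \tfrac{13}{10}\big(\tfrac78-a\big)\Big). $$
At $a=\frac12$ we have $z(r)=\frac3{16}-\frac r2$, so the path starts at a triple of the required form. At $a=\frac78$ we have $z=-\ell$. The inequality $\alpha\beta\le(\alpha+\beta)^2/4$ gives $0\le(a-r)u\le\min(P(r),Q(r))$ for $r\le a$. So \eqref{eq:head} follows from \eqref{eq:criterion}.

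We now verify \eqref{eq:tail-fork}. We have $u=\frac45b-d$, where $d=(\frac a2-\frac{27}{80})_+$, and therefore
$$ \zeta(t):=z(-t)-t=-\ell(t)+\tfrac45a(b-t)-(a+t)d. $$
Since $a=1-b$, we have $\frac45a(b-t)\le P(t)$. Since $a\ge\frac12$, we have $\frac45a\le\frac{13}{10}(\frac78-b)$, which gives $\frac45a(b-t)\le Q(t)$. If $d=0$, then \eqref{eq:criterion} applies.

If $d>0$, then $t\le b<\frac{13}{40}$. In this range $Q(t)>\ell(t)$, so $c(t)=0$. Also $\zeta(t)\le P(t)-\ell(t)\le w(t)$. For the lower bound we use the identity
$$ P(b)-2\ell(b)-d=\tfrac15\big(a-\tfrac34\big)^2. $$
Both $\zeta$ and $P-\ell$ are decreasing, so
$$ \zeta(t)\ge\zeta(b)=-\ell(b)-d\ge-\big(P(b)-\ell(b)\big)\ge-\big(P(t)-\ell(t)\big)\ge-w(t). $$

\medskip
\noindent\emph{Second stage: the tail enters a spike.} Let $p$ increase from $0$ to $\frac9{20}$. Put $a=\frac78-p$ and $b=\frac18+p$, and define
\begin{gather*}
H=\big(\ell(a)-Q(a)\big)_+=\Big(\tfrac{1-p}{10}-\tfrac{13}{40}p^2\Big)_+,\qquad
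G=\min\Big(\tfrac p{10},\ v(b)\Big),\\
z(r)=-(r+b)H+(a-r)G.
\end{gather*}
Thus $z$ is nonincreasing, with $z(-b)=G$ and $z(a)=-H$. At $p=0$ we have $z=-\ell$, which matches the end of the first stage. At $p=\frac9{20}$ we have $H=G=0$, so the path ends at $(0,0,\frac{17}{40})$.

We first verify \eqref{eq:head}. The affine function $D=z+\ell$ satisfies
$$ D(-b)=G-\tfrac p{10}\le0\le\min\big(\ell(a),Q(a)\big)=D(a), $$
so it is nondecreasing. For $\frac18\le r\le a$ we get $D(r)\le Q(a)\le Q(r)$. Hence $-z(r)\ge\ell(r)-Q(r)$, and so $|z(r)|\ge c(r)$. We also have
$$ z(r)\le G\le v(\tfrac18)<\ell(\tfrac18)\le w(r). $$

It remains to show that $z(r)\ge-w(r)$. If $H=0$, then $z(r)\ge0$. If $H>0$, put $r_0=\frac{13}{40}$. Then
$$ D(r_0)=\tfrac{13}{40}p^2\big(\tfrac9{20}+p\big)-\big(\tfrac{11}{20}-p\big)\big(\tfrac p{10}-G\big). $$
This is nonnegative if $G=p/10$. Otherwise $G=\frac1{16}(\frac9{20}-p)^2$, and
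$$ D(r_0)=\tfrac{21}{80}p^3+\tfrac{539}{1600}p^2-\tfrac{631}{6400}p+\tfrac{891}{128000}
\ \ge\ 0.4p^2-0.103p+0.0069>0. $$
Here we used $p^3\ge p^2/4-p/64$, followed by $0.103^2<4\cdot0.4\cdot0.0069$. It follows that $z(r)\ge-\ell(r)\ge-w(r)$ for $r\ge r_0$. For $r<r_0$ we have $z(r)\ge z(r_0)\ge-\ell(r_0)=-0.045$, while $w(r)\ge P(r_0)-\ell(r_0)=0.046125$. This proves \eqref{eq:head}.

Finally we verify \eqref{eq:tail-spike}. For $\frac18\le t\le b$,
$$ z(-t)=-(b-t)H+(a+t)G\le G\le v(b)\le v(t). $$
For the lower bound, note that $b-t\le p$ and $a+t\ge1-p>\frac12$. If $G=p/10$, then $z(-t)\ge0$, because $H\le(1-p)/10$. If $G=v(b)$, put $\beta=\frac9{20}-p$ and $\gamma=\frac{23}{40}-t$. Then $b-t=\gamma-\beta$, $G=\beta^2/16$ and $v(t)=\gamma^2/16$. Moreover $H\le\frac{11}{40}\beta$, since
$$ \tfrac{11}{40}\beta-\Big(\tfrac{1-p}{10}-\tfrac{13}{40}p^2\Big)=\tfrac1{40}\Big(13p^2-7p+\tfrac{19}{20}\Big) $$
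and this quadratic has negative discriminant. Therefore
$$ z(-t)+v(t)\ \ge\ -\tfrac{11}{40}\beta(\gamma-\beta)+\tfrac1{32}\beta^2+\tfrac1{16}\gamma^2
\ =\ \tfrac1{16}\big(\gamma-\tfrac{11}5\beta\big)^2+\tfrac3{800}\beta^2\ \ge\ 0. $$
So every triple on the path fits in $F_*$.
\end{proof}

\section{Explicit numerical bounds}\label{sec:numerical}

Two computations are still needed. One estimates the weight of $F_*$. The other finds a good linear combination of the inequalities in Proposition~\ref{prop:relax}.

\begin{lem}\label{lem:weight}
We have $\wt(F_*)\le0.041518$.
\end{lem}

\begin{proof}
The weight is $\int_0^{7/8}\mu(r)\,dr$, where $\mu(r)$ is $r$ times the measure of $\{\varphi\in[0,1]:(r,\varphi)\in F_*\}$. For $r\le0.135$ we use $\mu(r)\le r$. Each period contains one fork and one spike, so for larger $r$
$$ \mu\le w-c+v=(P-2\ell)_++(\ell-c)+v, $$
where $v$ is taken to be $0$ beyond $\frac{23}{40}$. We bound $\ell-c$ by $\ell$ for $r\le0.45$, and by $Q+(\ell-Q-\frac4{35}r)_+$ for $r>0.45$.

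The function $P-2\ell=\frac15(r^2-3r+\frac78)$ is positive up to $\omega=(6-\sqrt{22})/4$. Put $\Delta=\omega-0.135=0.192396\ldots$. With $p=\frac78-r$ we have $\ell-Q-\frac4{35}r=\frac p{70}-\frac{13}{40}p^2$. The resulting integrals are listed in Table~\ref{table:weight}, and the last column adds up to $0.041518$.
\end{proof}

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Integrand & Range & Exact value & Upper bound\\
\hline
$r$ & $[0,0.135]$ & $0.135^2/2$ & $0.009113$\\
$P-2\ell$ & $[0.135,\omega]$ & $\Delta^3/15+\sqrt{22}\,\Delta^2/20$ & $0.009156$\\
$\ell$ & $[0.135,0.45]$ & $(0.575^2-0.26^2)/20$ & $0.013152$\\
$Q$ & $[0.45,0.875]$ & $13\cdot0.425^3/120$ & $0.008317$\\
$(\ell-Q-\frac4{35}r)_+$ & $[0.45,0.875]$ & $(40/13)^2/(6\cdot70^3)$ & $0.000005$\\
$v$ & $[0.135,0.575]$ & $0.44^3/48$ & $0.001775$\\
\hline
\end{tabular}
\caption{Contributions to the weight of $F_*$.}
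\label{table:weight}
\end{center}
\end{table}

\begin{lem}\label{lem:dual}
Put $b(r)=\frac35(1-r)$ and $q(r)=\frac r2+\frac1{100}$. Let $m:(0,1]\to[0,1]$ be nonincreasing, and suppose that
\begin{align}
r\,m(r)+\tfrac{11}{100}(1-r)^2\,m(b(r))&\ge\tfrac{11}{100}(1-r)^2\label{eq:outer}
\intertext{for $0.43\le r<1$, and}
\tfrac{25}{32}\,r\,m(r)+\tfrac3{16}(1-r)^2\big(m(b(r))+m(q(r))\big)&\ge\tfrac3{16}(1-r)^2\label{eq:inner}
\end{align}
for $0.2\le r\le0.4$. Then $\int_0^1r\,m(r)\,dr>\frac1{40}$.
\end{lem}

\begin{proof}
Integrate each inequality over its range, add the results, and change variables in the terms containing $b(r)$ and $q(r)$. This gives
$$ \int_0^1W(t)\,m(t)\,dt\ \ge\ \frac{0.11\cdot0.57^3}{3}+\frac{0.8^3-0.6^3}{16}=0.02529\ldots>\frac1{40}, $$
where
\begin{align*}
W(t)={}&t\,\mathbf 1_{[0.43,\,1]}+\tfrac{55}{108}t^2\,\mathbf 1_{[0,\,0.342]}+\tfrac{25}{32}t\,\mathbf 1_{[0.2,\,0.4]}\\
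&+\tfrac{125}{144}t^2\,\mathbf 1_{[0.36,\,0.48]}+\tfrac32(0.51-t)^2\,\mathbf 1_{[0.11,\,0.21]}.
\end{align*}
We claim that $\int_0^1W(t)m(t)\,dt\le\int_0^1t\,m(t)\,dt$. Each set $\{m>\lambda\}$ is an interval starting at $0$. It is therefore enough to show that $E(R)=\int_0^R(W(t)-t)\,dt$ is nonpositive for $0\le R\le1$.

On $[0,0.11]$ the function $E$ decreases from $0$. On $[0.11,0.2]$ it is concave, with $E(0.18)=-0.0011785$ and $E'(0.18)=-0.00015$. It lies below its tangent at $0.18$, and so is negative on this interval.

Beyond $0.2$, the function $E$ increases on $[0.2,0.21]$, $[0.36,0.4]$ and $[0.43,0.48]$. It decreases between these intervals and is constant after $0.48$. The claim now follows from the three values
$$ E(0.21)=-0.00037\ldots,\quad E(0.4)=-0.00281\ldots,\quad E(0.48)=-0.00178\ldots. $$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:weight}, $2\pi\wt(F_*)<0.2609$. Propositions~\ref{prop:transfer} and~\ref{prop:passable} give the required set, and $0.261<\pi/12=0.26179\ldots$.
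\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $|S|<\pi/20$. We may assume that $S$ is open. We will show that $m$ satisfies \eqref{eq:outer} and \eqref{eq:inner}. Lemma~\ref{lem:dual} and \eqref{eq:area} then give $|S|>\pi/20$, a contradiction.

Given $r$, put $b=b(r)$, $a=1-b$, and
$$ \kappa=\frac{b(a-r)}{r}=\frac{6(1-r)^2}{25r}. $$
If $0.43\le r<1$, then $\kappa<\frac2{11}$, so $(r,\kappa)$ is admissible for $b$. Multiply \eqref{eq:relax1} by $\frac{11}{100}(1-r)^2$. The coefficient of $m(r)$ becomes $\frac{11}{24}(2+\kappa)r\le r$, and \eqref{eq:outer} follows.

If $0.2\le r\le0.4$, then $0.36\le b\le0.48$, so $ab\ge0.2304$. Also $\kappa\le0.768$, so $k=\max(2\kappa,\kappa+\frac12)$ is less than $\frac53$. Write $q=q(r)<r$. The function $\frac1q-\frac1r$ decreases on $[0.2,0.4]$, and hence
\begin{align*}
\frac{b(a-q)}{q}-\kappa&=ab\Big(\frac1q-\frac1r\Big)\ge0.2304\Big(\frac1{0.21}-\frac1{0.4}\Big)>\frac12,\\
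\frac{b(a-q)}{q}-2\kappa&=b\Big(1-\frac{0.04\,a}{r(r+0.02)}\Big)>0.
\end{align*}
Thus $(q,k)$ and $(r,\kappa)$ are both admissible for $b$, and \eqref{eq:relax2} gives
$$ m(b)+m(q)+m(r)/\kappa\ge1. $$
Multiplying by $\frac3{16}(1-r)^2$, we obtain \eqref{eq:inner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Suppose that $|S|<\pi/32$, where again $S$ may be taken open. By \eqref{eq:height}, every needle in $S$ has $|h|<\pi/16$. For $n\ge1$, let $Y_n$ be the set of $\theta$ for which $S$ contains a needle $N(\theta,h,a)$ with $\frac n2\le a<\frac{n+1}2$. Exchanging the ends replaces $a$ by $1-a$, so for every $\theta$ either $\theta$ or $\theta+\pi$ lies in some $Y_n$. Hence $\sum_n\delta(Y_n)\ge\frac12$. We will show that
\begin{equation}\label{eq:shell}
\int_{(n-1)/2}^{n/2}r\,m(r)\,dr\ge\frac{\delta(Y_n)}{32}\qquad(n\ge1).
\end{equation}
By \eqref{eq:area} this gives $|S|\ge\pi/32$, a contradiction.

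For $\theta\in Y_n$ choose such a needle, and put $\alpha=\arctan(h/a)$. We apply Lemma~\ref{lem:cover} with $y=\theta$ and $x=\theta+\alpha$. In checking its hypothesis we may assume $h>0$, as before.

Let $n=1$. For $\frac16\le r<\frac12$ put $k(r)=(\frac12-r)/r\le2$. Then $(1+k(r))\alpha\le6h<\pi/2$. So each ray with direction in $[x,x+k(r)\alpha]$ meets the needle, at distance at least
$$ \frac{h}{(1+k(r))\alpha}\ge\frac{a}{1+k(r)}\ge r $$
from the origin. This interval therefore lies in $A_r$.

Let $j(r)$ equal $\frac16$, $\frac15$ and $\frac14$ on $[\frac14,\frac3{10})$, $[\frac3{10},\frac13)$ and $[\frac13,\frac12)$, respectively. On these intervals $k(j(r))$ equals $2$, $\frac32$ and $1$, while $k(r)$ is at most $1$, $\frac23$ and $\frac12$. Lemma~\ref{lem:cover}(ii) gives $\delta(Y_1)\le m(j(r))+m(r)/k(r)$. Multiplying by $\frac12-r$ and integrating over $[\frac14,\frac12)$, we get
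$$ \frac{\delta(Y_1)}{32}\le c_1m(\tfrac16)+c_2m(\tfrac15)+c_3m(\tfrac14)+\int_{1/4}^{1/2}r\,m(r)\,dr, $$
where $c_1=\frac9{800}$, $c_1+c_2=\frac5{288}$ and $c_1+c_2+c_3=\frac1{32}$. These partial sums are at most $\int_0^Rr\,dr$ for $R=\frac16,\frac15,\frac14$, respectively. Since $m$ is nonincreasing, the first three terms add up to at most $\int_0^{1/4}r\,m(r)\,dr$. This proves \eqref{eq:shell} for $n=1$.

Now let $n\ge2$ and $\frac{n-1}2<r<\frac n2$. The points with parameter $s\in[r,a]$ belong to the needle and are at distance at least $r$ from the origin. Their polar angles fill an interval starting at $x$. Since $h^2<\frac1{24}\le s^2/6$, its length is
$$ \int_r^a\frac{h\,ds}{s^2+h^2}\ \ge\ \frac67\cdot\frac ha\cdot\frac{a-r}{r}\ \ge\ k\alpha,\qquad\textrm{where }k=\frac67\cdot\frac{n/2-r}{r}\le\frac67. $$
Lemma~\ref{lem:cover}(i) gives
$$ r\,m(r)\ge\frac{rk}{k+2}\,\delta(Y_n)\ge\frac3{10}\Big(\frac n2-r\Big)\delta(Y_n). $$
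The integral in \eqref{eq:shell} is therefore at least $\frac3{80}\delta(Y_n)\ge\frac1{32}\delta(Y_n)$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

As far as we know, Theorem~\ref{thm:upper} is the first improvement of the upper bound for $K$ since 1965. It settles the question of whether $K=\bsconst$, but we have not determined $K$ itself. What we have proved is
$$ 0.157<\pi/20\le K<0.261, $$
which reduces the ratio between the known bounds from about $8.9$ to less than $5/3$.

We do not expect either bound to be sharp. The parameters of $F_*$ were chosen to keep the verification short, and it may help to fork the spikes in their turn. On the other side, Proposition~\ref{prop:relax} uses two positions of the needle and at most three circles at a time. Keeping more of either leads to larger finite-dimensional problems, for which a certified computer search like that of \cite{kallus-romik} would be natural.

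Kallus and Romik proved that their relaxations converge to the moving sofa constant. We have no such theorem here, because we cannot bound the number of angular scales that a nearly optimal set may use. It would be interesting to find a convergent family of relaxations for $K$. It would also be interesting to know whether the infimum becomes strictly smaller when, as in Theorem~\ref{thm:static}, the needle is not required to move.

\end{document}
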